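\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{NWD}}
\newcommand{\addM}{\operatorname{add}(\mathcal{M})}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\restriction}}
\newcommand{\Sig}{\mathbf{\Sigma}^0}

\begin{document}

\title[A diagonal proof of Kwela's theorem]
{A short diagonal proof of Kwela's theorem on the ideal bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwela proved that $\bb(\I)\le\dd$ for every analytic ideal $\I$, and more
generally whenever $\I$ is Borel-separated from its dual filter or contains
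no copy of some Kat\v{e}tov ideal $\fin^\alpha$. We give a short proof of
the full theorem from the definitions. It does not use the
Debs--Saint Raymond theorem on separation ranks. Adding a Baire category
argument, we obtain $\bb(\I)\le\bb$ for all Borel-separated ideals, which
answers a question of Kwela.
\end{abstract}

\maketitle

\section{Introduction}

Ideals are proper and contain all finite sets. Let $\I$ be an ideal on
$\omega$ with dual filter $\I^*$; we view both as subsets of $2^\omega$.
Throughout, \emph{for almost all $i$} means for all $i$ outside a set in
$\I$. Let $\D_\I$ be the set of $h\in\omega^\omega$ all of whose fibers are
in $\I$. Thus $h\in\D_\I$ if and only if, for each $m$, we have $h(i)>m$ for
almost all $i$. A \emph{lower bound} of $F\subseteq\D_\I$ is a function
$g\in\D_\I$ such that, for each $h\in F$, we have $g(i)\le h(i)$ for almost
all $i$. The cardinal $\bb(\I)$ is the least size of a subset of $\D_\I$
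with no lower bound. As usual, $\bb$ and $\dd$ are the bounding and
dominating numbers.

Kat\v{e}tov's ideals $\fin^\alpha$, $1\le\alpha<\omega_1$, live on countable
sets $X_\alpha$. Write $A_{(j)}=\{x:(j,x)\in A\}$.
\begin{itemize}
\item $X_1=\omega$, and $\fin^1$ consists of the finite sets.
\item $X_{\beta+1}=\omega\times X_\beta$, and $A\in\fin^{\beta+1}$ if
$A_{(n)}\in\fin^\beta$ for all large $n$.
\item For limit $\alpha$,
$X_\alpha=\bigcup_{1\le\beta<\alpha}\{\beta\}\times X_\beta$, and
$A\in\fin^\alpha$ if $A_{(\beta)}\in\fin^\beta$ for all large
$\beta<\alpha$.
\end{itemize}
We write $\fin^\alpha\sqsubseteq\I$ if there is a bijection
$\varphi\colon\omega\to X_\alpha$ with $\varphi^{-1}[A]\in\I$ for all
$A\in\fin^\alpha$.

\subsection*{Known results}
Filip\'ow and Kwela \cite{FK} proved that $\bb(\I)\le\bb$ for coanalytic weak
P-ideals, a class containing all $\mathbf{\Pi}^0_4$ ideals. For general
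analytic ideals, the best bound we know of is the following.

\begin{theorem}[{Kwela \cite[Theorem 5.4, Corollary 5.5]{Kw}}]\label{main}
Each of the following conditions implies $\bb(\I)\le\dd$.
\begin{enumerate}
\item[(a)] $\I$ is Borel-separated from $\I^*$: some Borel set
$S\subseteq2^\omega$ contains $\I$ and is disjoint from $\I^*$.
\item[(b)] $\fin^\alpha\not\sqsubseteq\I$ for some $1\le\alpha<\omega_1$.
\end{enumerate}
In particular, $\bb(\I)\le\dd$ for every analytic ideal $\I$.
\end{theorem}

The only earlier proof we know is the one in \cite{Kw}. It obtains (b) from
three lemmas, with different arguments for successor and limit ordinals.
These rest on results of \cite{FK} and on the equivalence of $\sqsubseteq$
with the Kat\v{e}tov order for $\fin^\alpha$ \cite{BFMS}. Part (a) is then
deduced from (b) through the lower bound of Debs and Saint Raymond
\cite{DSR} on the separation rank of $\fin^\alpha$. Kwela asks whether $\dd$
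can be replaced by $\bb$ in (a), and in particular whether there can
consistently be an analytic ideal with $\bb(\I)>\bb$ \cite[Problem 1]{Kw}.

\subsection*{What is new}
Our main contribution is the proof of Theorem~\ref{main} in
Section~\ref{sec:proof}. Both parts follow from one short lemma on trees.
For (a), we use the lemma to define a real $x$ whose $i$th bit is a guess,
made from the earlier bits, at whether $x\in S$. Almost all the guesses are
correct, which is impossible if $S$ separates $\I$ from $\I^*$. This argument
involves neither the ideals $\fin^\alpha$ nor Borel ranks.
Section~\ref{sec:proof} uses no result of \cite{BFMS,DSR,FK,Kw}. Its only
outside ingredients are the monotone class theorem and, for the last
sentence of Theorem~\ref{main}, Lusin's separation theorem.

The later sections are not needed for Theorem~\ref{main}.
Section~\ref{sec:b} uses the same diagonal real to answer Kwela's questions.

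\begin{theorem}\label{strong}
If $\I$ is Borel-separated from $\I^*$, in particular if $\I$ is analytic,
then $\bb(\I)\le\bb$.
\end{theorem}

This is optimal, since $\bb(\fin^1)=\bb$ \cite{FK}. Finally,
Section~\ref{sec:ex} gives short proofs of the two other results stated in
the abstract of \cite{Kw}: consistently $\bb(\I)>\dd$ for some ideal, and
$\bb(\I)=\addM$ for some Borel ideal.

The link between the ideals $\fin^\alpha$ and iterated pointwise limits goes
back to Kat\v{e}tov \cite{Kat} and is central to \cite{DSR}. Describing such
ideals by trees is also familiar; see \cite{PG} for a recent treatment.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By a \emph{tree} we mean a subset of $\omega^{<\omega}$ generated by two
rules: $\{\emptyset\}$ is a tree, and if $T^0,T^1,\dots$ are trees, then so
is
\[
\textstyle\sum_nT^n=\{\emptyset\}\cup\{n\cat t:n\in\omega,\ t\in T^n\}.
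\]
The \emph{leaves} of a tree $T$ are its maximal elements. Let $s$ be a leaf,
$i\in\omega$ and $f\in\omega^T$. We say that the sequence $\sigma=s\cat i$
\emph{outruns} $f$ if $\sigma(k)\ge f(\sigma\res k)$ for all $k<|\sigma|$.

\begin{lemma}\label{tree}
Let $T$ be a tree and let $F\subseteq\omega^T$ with $|F|<\bb(\I)$. There are
leaves $s_0,s_1,\dots$ of $T$ such that, for each $f\in F$, the sequence
$s_i\cat i$ outruns $f$ for almost all $i$. If $\bb(\I)>\dd$, the same
conclusion holds for $F=\omega^T$.
\end{lemma}

\begin{proof}
We use induction on $T$. For $T=\{\emptyset\}$ the claim is just that
$i\ge f(\emptyset)$ for almost all $i$. Let $T=\sum_nT^n$ and put
$f^n(t)=f(n\cat t)$. The inductive hypothesis gives leaves $s^n_i$ of $T^n$
for the family $\{f^n:f\in F\}$. For $f\in F$, let $h_f(i)$ be the largest
$m\le i$ such that $s^n_i\cat i$ outruns $f^n$ for all $n\le m$, or $0$ if
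there is none. Then $h_f\in\D_\I$, because $\I$ is closed under finite
unions. Let $g\in\D_\I$ be a lower bound of $\{h_f:f\in F\}$, and put
\[
s_i=g(i)\cat s_i^{g(i)}.
\]
Given $f\in F$, almost all $i$ satisfy $f(\emptyset)<g(i)\le h_f(i)$, and
for these $i$ the sequence $s_i\cat i$ outruns $f$.

For the last sentence, apply this to a family of size at most $\dd$ that is
cofinal in $\omega^T$ under the pointwise order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
A \emph{$T$-code} for a set $S\subseteq2^\omega$ is a family of functions
$u_t\colon2^\omega\to\{0,1\}$, $t\in T$, such that $u_\emptyset=1_S$, the
functions at the leaves are continuous, and at all other nodes
\begin{equation}\label{lim}
u_t(x)=\lim_n u_{t\cat n}(x)\qquad\text{for every }x\in2^\omega.
\end{equation}
The sets having a code on some tree include the clopen sets and are closed
under pointwise limits. By the monotone class theorem, they include all
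Borel sets.

Suppose $\bb(\I)>\dd$, and let $S$ be a Borel set with a $T$-code $(u_t)$.
For each leaf $s$ put $u_{s\cat n}(x)=u_s((x\res n)\cat0^\omega)$. By
continuity, \eqref{lim} now holds for all $t\in T$. Take leaves $s_i$ from
Lemma~\ref{tree} for $F=\omega^T$. Since $u_{s_i\cat i}(x)$ depends only on
$x\res i$, we can define $x\in2^\omega$ recursively by
\begin{equation}\label{diag}
x(i)=u_{s_i\cat i}(x).
\end{equation}
For this $x$, use \eqref{lim} to choose $f\in\omega^T$ such that
$u_{t\cat n}(x)=u_t(x)$ whenever $n\ge f(t)$. If $s_i\cat i$ outruns $f$,
then $u_t(x)$ is the same for all initial segments $t$ of $s_i\cat i$, so
$x(i)=u_\emptyset(x)$. Hence
\[
x(i)=1_S(x)\quad\text{for almost all }i.
\]
So either $x\in S\cap\I^*$ or $x\in\I\setminus S$, and $S$ does not separate
$\I$ from $\I^*$.

If $\I$ is analytic, then $\I$ and $\I^*$ are disjoint analytic sets. By
Lusin's theorem \cite[14.7]{Ke} a Borel set separates them, so (a) applies.
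\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $\alpha=\beta+1>1$, put $\alpha_n=\beta$ and $j_n=n$. If $\alpha$ is a
limit, let $\alpha_n=j_n\ge1$ increase strictly to $\alpha$. Define trees
$T_\alpha$ and injections
$e_\alpha\colon\{s\cat i:s\text{ a leaf of }T_\alpha,\ i\in\omega\}\to
X_\alpha$ by
\[
T_1=\{\emptyset\},\quad e_1(\langle i\rangle)=i,\qquad
T_\alpha=\textstyle\sum_nT_{\alpha_n},\quad
e_\alpha(n\cat\sigma)=(j_n,e_{\alpha_n}(\sigma)).
\]
For each $A\in\fin^\alpha$ there is $f\in\omega^{T_\alpha}$ such that
$e_\alpha(\sigma)\notin A$ whenever $\sigma$ outruns $f$. This is clear for
$\alpha=1$. For $\alpha>1$, choose $f(\emptyset)$ so that
$A_{(j_n)}\in\fin^{\alpha_n}$ for all $n\ge f(\emptyset)$, and for these $n$
obtain $t\mapsto f(n\cat t)$ from the inductive hypothesis for $A_{(j_n)}$.

Suppose $\bb(\I)>\dd$. Take leaves $s_i$ from Lemma~\ref{tree} for
$F=\omega^{T_\alpha}$. Then $\varphi_\alpha(i)=e_\alpha(s_i\cat i)$ is an
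injection with $\varphi_\alpha^{-1}[A]\in\I$ for all $A\in\fin^\alpha$.

It remains to make it onto. The range of $\varphi_2$, like every infinite
subset of $\omega^2$, has an infinite subset in $\fin^2$. Its preimage is an
infinite set $B\in\I$. Redefine $\varphi_\alpha$ on $B$ as a bijection onto
the infinite set $X_\alpha\setminus\varphi_\alpha[\omega\setminus B]$.
Preimages change only inside $B$, so $\fin^\alpha\sqsubseteq\I$ for every
$\alpha$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{From \texorpdfstring{$\dd$ to $\bb$}{d to b}}\label{sec:b}

If we know only that $\bb(\I)>\bb$, the function $f$ attached to the diagonal
real may not be one that we can outrun. We get around this by first making
$S$ invariant under a group, using a Vaught transform \cite{V}. We need three
standard facts.

The first is Montgomery's theorem \cite[22.22]{Ke}: if $Y,Z$ are Polish
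spaces and $R\subseteq Y\times Z$ is $\Sig_\alpha$, then
$\{y:R_{(y)}\text{ is nonmeager}\}$ is $\Sig_\alpha$. We include proofs of
the other two. The trees $T_\alpha$ are those defined above.

\begin{lemma}\label{univ}
Every $\Sig_\alpha$ subset of $2^\omega$ has a $T_{\alpha+1}$-code.
\end{lemma}

\begin{proof}
Let $\C_\alpha$ be the class of sets with a $T_\alpha$-code. It is an
algebra, since Boolean operations can be applied node by node, and $\C_1$
consists of the clopen sets. By induction on $\alpha$ we have
$\C_\beta\subseteq\C_\alpha$ for $\beta<\alpha$: a set in $\C_\beta$ lies in
$\C_{\alpha_n}$ for all large $n$, and we can use the empty set for the other
$n$. By a second induction, every $\Sig_\alpha$ set is a countable union of
members of $\C_\alpha$. It is the limit of the finite partial unions, so it
lies in $\C_{\alpha+1}$.
\end{proof}

For a countably infinite set $T$, let $Z=([\omega]^{<\omega})^T$ carry the
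product of the discrete topologies. It is a Polish group under coordinatewise
symmetric difference. We identify $m$ with $\{0,\dots,m-1\}$.

\begin{lemma}\label{cat}
There is $F\subseteq\omega^T$ of size $\bb$ such that
\[
H=\{z\in Z:\exists f\in F\ \forall t\in T\ \ z(t)\subseteq f(t)\}
\]
meets every nonmeager Borel subset of $Z$.
\end{lemma}

\begin{proof}
Identify $T$ with $\omega$. Let $F$ be an unbounded family of $\bb$
increasing functions, closed under adding constants. A nonmeager Borel set
contains a set $[p_0]\cap\bigcap_kU_k$, where $[p_0]$ is the basic open set
given by a finite sequence $p_0$, and $U_0\supseteq U_1\supseteq\cdots$ are
dense and open. Choose $h(k)$ so that each of the finitely many sequences in
$\mathcal P(k)^k$ has an extension $q$, with entries contained in $h(k)$,
such that $[q]\subseteq U_k$. Some $f\in F$ satisfies $f(k)\ge h(k)$ for
infinitely many $k$.

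Given $p_m$, take such a $k>m$ so large that $p_m$, padded with empty sets,
lies in $\mathcal P(k)^k$. Let $p_{m+1}$ be the corresponding extension $q$.
Then $z=\bigcup_mp_m$ lies in $[p_0]\cap\bigcap_kU_k$. Since $f$ is
increasing, $z(j)\subseteq f(j)$ for all $j\ge|p_0|$. Adding a constant to
$f$ shows that $z\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Suppose that $\bb(\I)>\bb$ and that a $\Sig_\alpha$ set $S$ contains $\I$ and
misses $\I^*$. Let $T=T_{\alpha+1}$. Take $F$ and $H$ from Lemma~\ref{cat},
then leaves $s_i$ from Lemma~\ref{tree}, and write $\sigma_i=s_i\cat i$.
Regard $2^\omega$ as a group under addition modulo $2$, with constant
sequences $\bar0$ and $\bar1$. Define a continuous homomorphism
$\pi\colon Z\to2^\omega$ by
\[
\pi(z)(i)=\bigl|\{k<|\sigma_i|:\sigma_i(k)\in z(\sigma_i\res k)\}\bigr|
\bmod 2.
\]
If $z(t)\subseteq f(t)$ for all $t$ and $\sigma_i$ outruns $f$, then
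$\pi(z)(i)=0$. Hence $\pi[H]\subseteq\I$. Put
\[
S'=\bigl\{y\in2^\omega:\{z\in Z:y+\pi(z)\in S\}\text{ is nonmeager}\bigr\}.
\]
This set is invariant under translation by $\pi[Z]$, and it is $\Sig_\alpha$
by Montgomery's theorem. The Borel sets $\{z:\pi(z)\notin S\}$ and
$\{z:\bar1+\pi(z)\in S\}$ miss $H$, so they are meager. Thus $\bar0\in S'$
and $\bar1\notin S'$.

By Lemma~\ref{univ}, $S'$ has a $T$-code $(u_t)$. Extend it past the leaves
as in Section~\ref{sec:proof}, and define $x$ by \eqref{diag}. Let
$c=1_{S'}(x)$ and
\[
z(t)=\{n:u_{t\cat n}(x)\ne u_t(x)\}\qquad(t\in T).
\]
By \eqref{lim}, $z\in Z$. As $t$ runs through the initial segments of
$\sigma_i$, the value $u_t(x)$ starts at $c$ and ends at $x(i)$, and the
number of changes has parity $\pi(z)(i)$. So $x=\bar c+\pi(z)$. By
invariance, $1_{S'}(\bar c)=1_{S'}(x)=c$. This is false both for $c=0$ and
for $c=1$.
\end{proof}

\section{The two examples}\label{sec:ex}

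Kwela \cite[Theorem 4.2]{Kw} constructs an ideal with $\bb(\I)>\dd$ assuming
$\dd<\operatorname{cf}(\cc)\le\mathfrak u=\cc=\cc^\dd$. In fact $\dd<\cc$
suffices, and this holds in the random model \cite{Bl}. The next statement is
not new: it follows from Shelah's theorem on lower cofinalities of
ultrapowers \cite[Theorem VI.3.12]{Sh}. We use his method of independent
functions, which becomes very short when the ideal need not be maximal.

\begin{proposition}
For every regular uncountable $\kappa\le\cc$ there is an ideal $\I$ with
$\bb(\I)=\kappa$. Hence an ideal with $\bb(\I)>\dd$ exists if and only if
$\dd<\cc$.
\end{proposition}

\begin{proof}
We work on the countable set $\mathbb Q[X]$. Take distinct reals $r_\xi$,
$\xi<\kappa$, and put $g_\xi(P)=\lfloor|P(r_\xi)|\rfloor$. By interpolation
and rational approximation, the set
$W_p=\{P:g_\xi(P)=p(\xi)\text{ for all }\xi\in\operatorname{dom}p\}$ is
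infinite for each finite partial function $p$ from $\kappa$ to $\omega$.

Let $\I_0$ consist of the finite sets, take unions at limits, and put
\[
\I_{\xi+1}=\{A:A\cap g_\xi^{-1}\{n\}\in\I_\xi\text{ for all large }n\}.
\]
These families increase and are closed under subsets and finite unions. By
induction on $\xi\le\kappa$, we have $W_p\notin\I_\xi$ whenever
$\operatorname{dom}p\cap\xi=\emptyset$. The successor step holds because
$W_p\cap g_\xi^{-1}\{n\}=W_{p\cup\{(\xi,n)\}}$. Taking $p=\emptyset$ shows
that $\I=\I_\kappa$ is proper. Clearly each $g_\xi$ lies in $\D_\I$.

If $h\in\D_{\I_\xi}$, then $\{h\le g_\xi\}\in\I_{\xi+1}$, since this set
meets $g_\xi^{-1}\{n\}$ inside $\{h\le n\}\in\I_\xi$. By regularity, any
fewer than $\kappa$ members of $\D_\I$ lie in a single $\D_{\I_\xi}$ with
$\xi<\kappa$, and so have $g_\xi$ as a strict lower bound. In particular, no
$h\in\D_\I$ is a lower bound of $\{g_\xi:\xi<\kappa\}$. Thus
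$\bb(\I)=\kappa$. For the last sentence, take $\kappa=\dd^+$ if $\dd<\cc$,
and note that always $\bb(\I)\le|\D_\I|=\cc$.
\end{proof}

Let $Q\subseteq2^\omega$ be the set of eventually zero sequences, and let
$\nwd$ be the Borel ideal of nowhere dense subsets of $Q$. Recall that
$\addM$, the least number of meager sets with nonmeager union, is at most
$\bb$ \cite{Bl}. The second half of the next proof is a streamlined form of
Kwela's. We do not treat his more general theorem on ideals with a
topological representation.

\begin{proposition}[{Kwela \cite[Corollary 3.7(a)]{Kw}}]
$\bb(\nwd)=\addM$.
\end{proposition}

\begin{proof}
Let $F\subseteq\D_\nwd$ with $|F|<\addM$. The union of $Q$ and the closures
of the sets $\{h\le n\}$, for $h\in F$ and $n\in\omega$, is meager. Choose a
dense sequence $(x_j)$ outside it. For $h\in F$, choose $f_h(j)$ so that
$h>j$ on $Q\cap[x_j\res f_h(j)]$. Since $|F|<\bb$, some $f$ eventually
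dominates every $f_h$. We may assume that $U_j=[x_j\res f(j)]$ omits the
first $j$ points in an enumeration of $Q$. Put
$g(q)=\max(\{0\}\cup\{j:q\in U_j\})$. The set $\{g<n\}$ misses the dense open
set $\bigcup_{j\ge n}U_j$, so $g\in\D_\nwd$. For each $h\in F$ we have
$h(q)>g(q)$ whenever $g(q)$ is large enough. So $g$ is a lower bound of $F$.

Conversely, take nonempty closed nowhere dense sets $C_\xi$, $\xi<\addM$,
with nonmeager union. The set
$A_\xi=\{(x\res k)\cat0^\omega:x\in C_\xi,\ k\in\omega\}$ is nowhere dense,
as it misses $[w\cat1]$ whenever $C_\xi$ misses $[w]$. It contains
$0^\omega$, and its closure contains $C_\xi$. Enumerate $2^{<\omega}$ as
$(w_n)$ and define $h_\xi\in\D_\nwd$ by
$h_\xi(q)=\min\{n:q\in w_n\cat A_\xi\}$. Suppose that these functions have a
lower bound $g$. For each $\xi$ there is $n$ with $g\le h_\xi$ on
$Q\cap[w_n]$, so $g\le n$ on $w_n\cat A_\xi$. Hence $C_\xi$ is contained in
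the nowhere dense set $K_n=\{x:w_n\cat x\in\overline{\{g\le n\}}\}$. Then
$\bigcup_\xi C_\xi\subseteq\bigcup_nK_n$ is meager, a contradiction.
\end{proof}

\end{document}
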